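\documentclass[journal,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}
\title{Entanglement Transmission over Quantum Channels with a Jammer with Side Information: Capacity without Resources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study quantum channels whose jammer receives quantum side information about the transmitted codeword. He may interact with the channel in several rounds and process all letters of a block jointly. We consider two scenarios. In the first he knows the code, and in the second he also knows the quantum state to be sent. For every finite-dimensional channel of this kind without cost constraints, we determine the quantum capacity when sender and receiver share no resource. It is zero if the channel satisfies a symmetrizability condition in which the jammer may use his side information. Otherwise it equals the regularized worst-case coherent information, which is also the capacity with a secret key of vanishing rate. Both scenarios have the same capacities. The direct coding theorem holds under cost constraints as well. For classical messages, the corresponding problem contains Shannon's zero-error problem.
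\end{abstract}

\section{Introduction}

Quantum channels carry messages, secret keys and entanglement. An adversary who can disturb such a channel can usually listen to it too, and he will use what he learns. A theory of jamming should therefore allow the attack to depend on the signal under attack.

The standard model of jamming is the arbitrarily varying channel \cite{BBT}, in which the jammer knows the code but not the codeword. Ahlswede \cite{Ahl78} proved that its deterministic capacity is either zero or equal to its capacity with a shared key. Ericson \cite{Eri} and Csisz\'ar and Narayan \cite{CN} showed that symmetrizability decides between the two cases. The theory was extended to quantum outputs in \cite{AB}, to entanglement transmission in \cite{ABBN}, and to jammers with entangled inputs in \cite{BDNW,CYB}. By \cite{ABBN,BDNW}, the key can be removed from a quantum code whenever classical messages can be sent without a key. In all these works the jammer has no side information.

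With side information much less is known. If the jammer knows the codeword, the deterministic capacity problem for messages contains Shannon's zero-error problem \cite{Ahl70}, and Ahlswede's dichotomy fails. Boche, Cai and Cai \cite{BCC1} determined the capacity of classical-quantum channels with such a jammer, given a secret key of vanishing rate. In \cite{BCC2} they replaced the key by a correlated source, and pointed to coding without any resource as the open case. Classical jammers with a noisy view of the codeword were studied in \cite{Sar,DJL,Bud}.

For quantum information, coding theorems against adversaries with access to the codeword concern special noise models. Leung and Smith \cite{LS} correct a constant fraction of adversarial qubit errors at the hashing rate, using a short key. Codes without a key for large alphabets were given in \cite{CGS,BGG}. Ma, Tan and Wright \cite{MTW} proved that Haar random codes correct the span of a set of orthogonal unitary errors up to the quantum Hamming bound. Conditions under which a given code corrects a general error set are developed in \cite{EAB}. We know of no earlier capacity theorem for a general jammer with quantum side information.

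In this paper we prove such a theorem. The jammer may receive any part of the environment, keep a quantum memory and feed entangled states into the channel. We show that, without a key, the quantum capacity is the regularized worst-case coherent information, unless the channel is symmetrizable, in which case it is zero. So for quantum information there is a dichotomy whatever the jammer sees, and nothing like the zero-error problem appears. The dichotomy differs from that of \cite{ABBN,BDNW}: the ability to send classical messages no longer suffices to remove the key.

The result has the following limits. The formula and the symmetrizability condition involve blocks of all lengths, as do those of \cite{ABBN}. Under cost constraints we prove only the direct part in general. We do not treat keys of positive rate. Our model also does not contain the adversary of \cite{MTW}, whose constraint is a linear space of Kraus operators.

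Section~\ref{sec:PF} describes the model and the two scenarios. Section~\ref{sec:MR} states the results and gives examples. Sections~\ref{sec:direct}, \ref{sec:converse} and \ref{sec:cap} contain the proofs.

\section{Problem Formulation}\label{sec:PF}

\textbf{\textit{A: Basic notations}}

All Hilbert spaces are finite-dimensional, and $\log$ has base 2. A system and its Hilbert space have the same name. We write $|A|$ for the dimension, $AB$ for $A\otimes B$ and $A^n$ for $A^{\otimes n}$. Identity factors are often omitted. The symbol $\|\cdot\|$ denotes the Euclidean or operator norm, and $\|\cdot\|_1$ the trace norm. The von Neumann entropy is $S$, and
\[I(R\rangle B)=-S(R|B)=S(B)-S(RB)\]
is the coherent information. Standard facts on entropy and fidelity can be found in \cite{Wat}. A quantity is \emph{exponentially small} if it is at most $2^{-\kappa n}$ for some $\kappa>0$ and all large $n$.

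We write $\Phi$ for the maximally entangled state, and $\ket{\Psi}_{K\tilde K}=\sum_i\ket{i}\ket{i}$ for its unnormalized vector, where $\tilde K$ is a copy of $K$. For a projector $\Pi$ on $KB$,
\begin{equation}\label{eq:psi}
\|\Pi\ket{\Psi}_{K\tilde K}\|^2=\|\bra{\Psi}_{K\tilde K}\Pi\|^2=\|\tr_K\Pi\|.
\end{equation}

\textbf{\textit{B: Code definitions}}

\begin{definition}
A \emph{quantum channel with an informed jammer} $\cV$ is a finite sequence of isometries
\[V_t:C_{t-1}J_t\to C_tE_t,\qquad t=1,\dots,T,\]
together with cost observables $c_t$ on $J_t$ and budgets $\Lambda_t$. Each $\Lambda_t$ is at least the smallest eigenvalue of $c_t$. The sender's input is $A=C_0$ and the receiver's output is $B=C_T$. The channel is \emph{unconstrained} if all $c_t$ are zero.
\end{definition}

In round $t$ the jammer feeds in $J_t$. If $t<T$, he then receives the side information $E_t$. The system $E_T$ is lost. Any earlier noise that he cannot access is carried along in the $C_t$ and ends up in $E_T$.

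For $T=1$ this is the model of \cite{BDNW}. For $T=2$ and trivial $J_1$, the jammer first listens and then jams. If $V_1$ measures the input and gives him the result, we obtain the channel of \cite{BCC1}. But $E_1$ may also be a noisy copy, or the whole environment of a quantum channel. With a nontrivial $J_1$ he can choose which letters to intercept.

\begin{definition}
A \emph{strategy} $U$ of length $n$ is a sequence of isometries
\[U_t:E_{t-1}^nH_{t-1}\to J_t^nH_t,\qquad t=1,\dots,T.\]
Here $E_0$ and $H_0$ are trivial, and the memories $H_t$ have arbitrary finite dimension. The range of $U_t$ must lie in the spectral subspace on which $\sum_{i=1}^nc_t^{(i)}\le n\Lambda_t$, where $c_t^{(i)}$ acts on the $i$th letter. Applying $U_1,V_1^{\otimes n},\dots,U_T,V_T^{\otimes n}$ and discarding $E_T^nH_T$ gives a channel $\mathcal N_U$ from $A^n$ to $B^n$.
\end{definition}

\begin{definition}
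A \emph{code} of length $n$ with message system $L$ and key size $N$ consists of encoding channels $\mathcal E_k$ from $L$ to $A^n$ and decoding channels $\mathcal D_k$ from $B^n$ to $L$, for $k=1,\dots,N$. It is \emph{deterministic} if $N=1$. For a pure state $\psi$ of $L$ and a copy $\bar L$, its fidelity is
\[f(U,\psi)=\frac1N\sum_{k=1}^N\bra{\psi}(\mathcal D_k\mathcal N_U\mathcal E_k\otimes\id_{\bar L})(\psi)\ket{\psi}.\]
\end{definition}

\textbf{\textit{C: Capacity definitions and basic relations}}

\textbf{\textit{Scenario 1.}} The jammer knows the code and obtains his side information. The error is
\[e^*=\sup_U\,[1-f(U,\Phi)].\]

\textbf{\textit{Scenario 2.}} He also knows the state to be sent, which is arbitrary. The error is
\[e^{**}=\sup_{U,\psi}\,[1-f(U,\psi)].\]

\begin{definition}
The capacity $Q^*_{\rm key}$ is the supremum of all $\varrho\ge0$ such that, for every $\eta>0$ and all large $n$, there is a code with $\log|L|\ge n(\varrho-\eta)$, $\log N\le\eta n$ and $e^*\le\eta$. Requiring $N=1$ defines $Q^*_{\det}$. Replacing $e^*$ by $e^{**}$ defines $Q^{**}_{\rm key}$ and $Q^{**}_{\det}$.
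\end{definition}

Among these four numbers, $Q^{**}_{\det}$ is the smallest and $Q^*_{\rm key}$ is the largest.

\begin{definition}\label{def:sym}
Let $\phi$ be a state on $RA$, possibly mixed, and let $R'$ be a copy of $R$. Use the channel once with input $\phi$. Allow every strategy in which $R'$ is a tensor factor of $H_T$, with the cost constraint relaxed to the condition that $c_t$ has expectation at most $\Lambda_t$ for each $t$. Let $\Omega(\phi)$ be the set of resulting states $\omega$ on $RR'B$, and put
\[I(\phi)=\min_{\omega\in\Omega(\phi)}I(R\rangle B)_\omega .\]
We call $\phi$ \emph{symmetrizable} if some $\omega\in\Omega(\phi)$ is invariant under the exchange of $R$ and $R'$.
\end{definition}

Thus $\phi$ is symmetrizable if the jammer can produce a false reference system that plays the same role as the true one. We show in Section~\ref{sub:aux} that $\Omega(\phi)$ is compact and convex.

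For unconstrained $\cV$, let $\cV^\ell$ be the channel with isometries $V_t^{\otimes\ell}$, and put
\begin{equation}\label{eq:Iinf}
I_\infty(\cV)=\sup_{\ell\ge1}\ \frac1\ell\ \sup_{\phi\text{ on }RA^\ell}I(\phi).
\end{equation}
Here $R$ is arbitrary and $I(\phi)$ refers to $\cV^\ell$. We call $\cV$ \emph{symmetrizable} if, for every $\ell$, every state on $RA^\ell$ is symmetrizable for $\cV^\ell$.

\section{Main Results}\label{sec:MR}

\begin{theorem}[Direct Coding Theorem]\label{thm:direct}
Let $\cV$ be a quantum channel with an informed jammer, with or without cost constraints. Let $\phi$ be a state on $RA$ and $0<\varrho<I(\phi)$.

(i) If $\phi$ is not symmetrizable, there are deterministic codes with $|L|=\lceil2^{n\varrho}\rceil$ and exponentially small $e^{**}$.

(ii) In any case there is a constant $b$ such that, for every $\eta\in(0,1)$ and all large $n$, there is a code with $|L|=\lceil2^{n\varrho}\rceil$, $e^{**}\le\eta$ and key size at most $bn^2/\eta^2$.
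\end{theorem}

\begin{theorem}[Converse Coding Theorem]\label{thm:converse}
Let $\cV$ be unconstrained.

(i) Every code satisfies $(1-4e^*)\log|L|\le nI_\infty(\cV)+\log N+2$.

(ii) If $\cV$ is symmetrizable, every deterministic code satisfies $e^*\ge\frac12(1-1/|L|)$.
\end{theorem}

These two theorems lead to our main result.

\begin{theorem}[Capacity]\label{thm:cap}
For every unconstrained quantum channel with an informed jammer,
\[Q^*_{\rm key}=Q^{**}_{\rm key}=I_\infty(\cV),\qquad
Q^*_{\det}=Q^{**}_{\det}=\begin{cases}0&\text{if $\cV$ is symmetrizable,}\\ I_\infty(\cV)&\text{otherwise.}\end{cases}\]
\end{theorem}

In many cases symmetrizability need not be checked, or the formula reduces to a single letter.

\begin{corollary}\label{cor:hash}
Let $|B|\le|A|$, with or without cost constraints. Then $Q^{**}_{\det}\ge I(\Phi)$. That is, the hashing rate of the worst single-letter attack is achievable without a key.
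\end{corollary}

\begin{corollary}\label{cor:deg}
Let $\cV$ be unconstrained, and let $\mathcal N_U$ be degradable for every strategy $U$ of length one. Then $I_\infty(\cV)$ is the smallest quantum capacity of these channels $\mathcal N_U$.
\end{corollary}

There is also a consequence for classical messages. Define $C_{\det}$ and $C_{\rm key}$ like $Q^{**}_{\det}$ and $Q^{**}_{\rm key}$, but with $\psi$ restricted to a fixed basis of $L$. These are the message transmission capacities under the maximal error criterion.

\begin{corollary}\label{cor:msg}
If $\cV$ is unconstrained and $Q^*_{\det}>0$, then $C_{\det}=C_{\rm key}$.
\end{corollary}

The first example shows how side information enters the symmetrizability condition.

\begin{example}\label{ex:swap}
The input consists of a $d$-level system $A_1$, with $d\ge3$, and a bit $X$, which the channel measures. In the second round the jammer feeds in a $d$-level system. The receiver gets this system and $A_1$ in uniformly random order, together with a bit $Y$. Let $A_1$ be maximally entangled with $R$. A receiver who is told the order has coherent information $\log d$, and one classical bit is worth at most one unit. Hence $I_\infty\ge\log d-1>0$ in each of the following cases.

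(a) \emph{$Y=X$, and the jammer sees $X$.} Take any $\phi$ on $RA^\ell$, and let $\phi^{\mathbf x}$ be the state of $RA_1^\ell$ given the bit string $\mathbf x$. The jammer prepares $\phi^{\mathbf x}$ on $R'$ and his own inputs. The output is symmetric, so $Q^*_{\det}=0$. Yet $C_{\det}\ge1$ and $Q^*_{\rm key}>0$. Thus the dichotomy of \cite{ABBN,BDNW} does not extend in its original form.

(b) \emph{$Y=X$, and the jammer sees $X$ through a binary symmetric channel with crossover probability in $(0,1)$.} Let $X$ be uniform and let $R$ hold a copy. Symmetry would force $R'=X$ with certainty, which he cannot achieve. So $Q^*_{\det}=I_\infty>0$, however small the noise is.

(c) \emph{With probability $1/3$ the jammer sees $X$ and chooses $Y$. Otherwise he sees an erasure, and $Y=X$.} Take a single-letter input, and assume without loss of generality that $u=\Pr(X=1)/\Pr(X=0)\le1$. The jammer draws a bit $X'$. It equals $1$ with probability $u/2$ after an erasure, $u(2-u)$ after seeing $0$, and $0$ after seeing $1$. He prepares $\phi^{X'}$ and sets $Y=X'$ when he can. With $p=\Pr(X=1)$, the triples $(X,X',Y)=(1,0,1)$ and $(0,1,1)$ each have probability $p(2-u)/3$. The triples $(1,0,0)$ and $(0,1,0)$ each have probability $p/3$. So every single-letter input is symmetrizable.

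Now send a uniform bit $R$ twice. The event $\{R'\ne R,\ Y_1=Y_2=R\}$ has probability at least $2/9$, while $\{R'\ne R,\ Y_1=Y_2=R'\}$ has probability at most $1/9$. Hence $Q^*_{\det}=I_\infty>0$. The condition in Theorem~\ref{thm:cap} therefore cannot be restricted to $\ell=1$.
\end{example}

The second example has a cost constraint and an explicit capacity.

\begin{example}
A qubit suffers a phase flip with probability $q$, and the jammer receives the whole environment of this noise. He may then flip the phase of at most $pn$ qubits, by means of control qubits that the channel measures. Let $p>0$ and $q+p\le1/2$.

On input $\Phi$, every $\omega_{RB}$ is supported on the span of $\ket{00}\pm\ket{11}$, with weight at most $q+p$ on the second vector. So $S(B)=1$ and $S(RB)\le h_2(q+p)$, where $h_2$ is the binary entropy. Corollary~\ref{cor:hash} gives $Q^{**}_{\det}\ge1-h_2(q+p)$.

Conversely, let $p'<p$. The jammer measures the environment and flips each unflipped qubit with probability $p'/(1-q)$. With probability tending to one he stays within his budget. This produces memoryless dephasing with parameter $q+p'$, whose capacity is $1-h_2(q+p')$ \cite{DS}. So all four capacities equal $1-h_2(q+p)$. Without side information, the same argument gives $1-h_2(q+p-2qp)$.
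\end{example}

For unconstrained channels we conclude:
\begin{itemize}
\item Knowing the state to be sent does not help the jammer to reduce the quantum capacity.
\item A key of vanishing rate is useless unless the channel is symmetrizable. In that case $O(\log n)$ key bits restore the full capacity.
\end{itemize}

\section{Proof of Theorem \ref{thm:direct}}\label{sec:direct}

We use a Gaussian random code and show that the environment learns nothing about the message, as in \cite{HSW}. The difficulty is that the strategy is chosen after the code, and there are too many strategies for a union bound.

Matrix concentration was used against such an adversary in \cite{MTW}. Here we use a Khintchine inequality for the norm defined by the jammer's strategies, and iterate it as in \cite{HP}. It replaces a jammer who knows the code by one who does not know it, but may supply a false reference system. Non-symmetrizability defeats the latter by a pairwise comparison, as in \cite{CN}. Positive coherent information keeps the side information harmless, which parallels the ``sufficiently myopic'' condition of \cite{DJL}.

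We may assume that $\phi$ is pure. Otherwise we purify it with a system that is carried along in $C_0,\dots,C_{T-1}$ and put into $E_T$. This does not change $\Omega(\phi)$, and in the original channel the encoder simply discards the extra system.

\subsection{Auxiliary Results}\label{sub:aux}

For $t\ge1$, define $\cZ_t$ like $\Omega(\phi)$, but stop after round $t$ and take $R'$ to be a factor of $H_t$. This is a set of states on $RR'C_t$, and $\cZ_T=\Omega(\phi)$. For $t=0$ we omit $R'$ and put $\cZ_0=\{\phi\}$. Let $\bar\cZ_t$ be the set of marginals on $RC_t$.

Before round $t$ the jammer holds a purification of $RC_{t-1}$, so he can produce every extension of its state. Hence $\cZ_t$ is the image of
\[\cY_t=\{\theta\text{ on }RR'C_{t-1}J_t:\ \theta_{RC_{t-1}}\in\bar\cZ_{t-1},\ \tr\theta c_t\le\Lambda_t\}\]
under the channel $\tr_{E_t}V_t(\cdot)V_t^\dagger$. By induction all these sets are compact and convex. After round $t$ the jammer may send fixed states of least cost. Data processing therefore gives
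\begin{equation}\label{eq:dp}
S(R|C_t)_\theta\le-I(\phi)\qquad\text{for all }\theta\in\cZ_t,\ 0\le t\le T.
\end{equation}

Our first lemma is a constrained de Finetti reduction, proved by the method of \cite{DSW,LW}.

\begin{lemma}\label{lem:robust}
Let $0\le F_n\le\I$ be permutation invariant operators on $(RR'C_t)^n$. Suppose that for some $\delta>0$ the number $\tr F_n\theta^{\otimes n}$ is exponentially small, uniformly over all states $\theta$ within trace distance $\delta$ of $\cZ_t$. Then the expectation of $F_n$ after round $t$, on input $\phi^{\otimes n}$, is exponentially small, uniformly over all strategies of length $n$ in which $R'^n$ is a factor of $H_t$.
\end{lemma}

\begin{IEEEproof}
The case $t=0$ is trivial. Assume the lemma for $t-1$. Let $\zeta$ be the state of $(RR'C_{t-1}J_t)^n$ just before $V_t^{\otimes n}$ is applied, and let $F'_n$ be the pull-back of $F_n$ to this system. Then $\tr F_n'\theta^{\otimes n}$ is uniformly exponentially small for $\theta$ within distance $\delta$ of $\cY_t$.

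The set $\cY_t$ is an intersection of half-spaces $\tr\theta O\le o$. Here either $(O,o)=(c_t,\Lambda_t)$, or $O$ is an observable on $RC_{t-1}$ and $o$ is its largest expectation on $\bar\cZ_{t-1}$. By compactness there are finitely many such pairs and a $\gamma>0$ with the following property: every state at distance at least $\delta$ from $\cY_t$ has $\tr\theta O\ge o+2\gamma$ for one of these pairs.

For each pair, let $P$ be the spectral projector of $\frac1n\sum_iO^{(i)}$ for $(o+\gamma,\infty)$. Then $\tr P\zeta$ is exponentially small. For the cost it is zero, and for the other pairs this follows from Hoeffding's inequality and the induction hypothesis. If $\tr\theta O\ge o+2\gamma$, then $\tr(\I-P)\theta^{\otimes n}$ is exponentially small, again by Hoeffding's inequality.

Averaging $\zeta$ over permutations changes neither $\tr P\zeta$ nor $\tr F_n'\zeta$. The average has a purification $z$ in the symmetric subspace of $n$ copies of a fixed space. This subspace has dimension $d_n\le\poly(n)$, and $z=d_n\int\langle v^{\otimes n}|z\rangle\,v^{\otimes n}\,dv$, where $dv$ is the uniform measure on unit vectors. Hence
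\[\|F_n'^{1/2}z\|\le d_n\max_v\,|\langle v^{\otimes n}|z\rangle|\;\|F_n'^{1/2}v^{\otimes n}\|.\]
If the marginal of $v$ is within distance $\delta$ of $\cY_t$, the last factor is exponentially small. Otherwise $|\langle v^{\otimes n}|z\rangle|\le\|Pz\|+\|(\I-P)v^{\otimes n}\|$ is exponentially small for one of the finitely many $P$.
\end{IEEEproof}

The next lemma is a standard consequence of Schur--Weyl duality.

\begin{lemma}\label{lem:proj}
Let $R,C$ be systems, $h\in\mathbb R$ and $\delta>0$. There are permutation invariant projectors $\pi_n$ on $(RC)^n$ with $\|\tr_{R^n}\pi_n\|\le\poly(n)2^{nh}$, such that $\tr(\I-\pi_n)\theta^{\otimes n}$ is exponentially small, uniformly over all $\theta$ with $S(R|C)_\theta\le h-\delta$.
\end{lemma}

\begin{IEEEproof}
Let $P_\mu$ be the isotypic projector of the Young frame $\mu$, and let $H$ denote Shannon entropy. It is known \cite{KW,CM} that $\tr P_\mu$ equals $2^{nH(\mu/n)}$ up to polynomial factors, and that $\tr P_\mu\theta^{\otimes n}\le\poly(n)2^{-nD(\mu/n\|\mathrm{spec}\,\theta)}$.

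The projectors $P^{RC}_\mu$ and $P^C_\nu$ commute. Let $\pi_n$ be the sum of the products $P_\mu^{RC}P_\nu^C$ with $H(\mu/n)-H(\nu/n)\le h$. The operator $\tr_{R^n}P_\mu^{RC}P_\nu^C$ is supported on the range of $P_\nu^C$ and commutes with permutations and with tensor powers of unitaries. It is therefore a multiple of $P_\nu^C$, with coefficient at most $\tr P_\mu^{RC}/\tr P_\nu^C$. Since there are polynomially many frames, the norm bound follows.

For an omitted pair, $H(\mu/n)>S(RC)_\theta+\delta/2$ or $H(\nu/n)<S(C)_\theta-\delta/2$. By uniform continuity of $H$ and Pinsker's inequality, both events are exponentially unlikely.
\end{IEEEproof}

Now let $\cW$ be a nonempty compact convex set of positive semidefinite operators on a space $Z$. For a linear map $\alpha:ZY\to Z'$, where $Y$ is any auxiliary system, define the seminorm
\[\|\alpha\|_\cW^2=\max\{\tr\alpha W\alpha^\dagger:\ W\ge0\text{ on }ZY,\ \tr_YW\in\cW\}.\]
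Composing $\alpha$ on the left with an operator $\alpha'$, or tensoring it with an $\alpha'$ on a further auxiliary system, multiplies the seminorm by at most $\|\alpha'\|$. If $\cW$ is the set of all states, we get the operator norm.

\begin{lemma}[Khintchine inequality]\label{lem:khin}
Let $\alpha_i:ZY\to Z'$ be finitely many linear maps, and let $g(i)$ be independent standard complex Gaussian variables. Put $\alpha_{\rm col}=\sum_i\ket{i}\otimes\alpha_i$ and $\alpha_{\rm row}=\sum_i\bra{i}\otimes\alpha_i$, where in the latter the index register is an additional auxiliary system. Then
\[\E\Big\|\sum_ig(i)\alpha_i\Big\|_\cW^2\le\lambda\big(\|\alpha_{\rm col}\|_\cW^2+\|\alpha_{\rm row}\|_\cW^2\big),\qquad\lambda=2+2\ln(|Z||Y|+|Z'|).\]
\end{lemma}

The proof is in the Appendix. We apply the lemma to \emph{Gaussian functionals} $g=\sum_ig(i)\bra{i}$ on a system $K$. The two maps are then obtained by substitution:
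\begin{equation}\label{eq:subst}
\begin{array}{c|cc}
&\text{column}&\text{row}\\ \hline
g&\I_K&\bra{\Psi}_{K\tilde K},\text{ with $\tilde K$ auxiliary}\\
g^\dagger&\ket{\Psi}_{K\tilde K}&\I_K,\text{ with $K$ auxiliary.}
\end{array}
\end{equation}
Below, all relevant dimensions are $2^{O(n)}$, so one $\lambda=O(n)$ serves for every application. Finally we need the usual decoupling inequality for Gaussian quadratic forms.

\begin{lemma}\label{lem:dec}
Let $g_k,g_k'$, $k=1,\dots,N$, be independent Gaussian functionals on $K$. Every seminorm $p$ on $N$-tuples of operators on $K$ satisfies
\[\E\,p\big((g_k^\dagger g_k-\I)_k\big)\le2\,\E\,p\big((g_k'^\dagger g_k)_k\big).\]
\end{lemma}

\begin{IEEEproof}
By Jensen's inequality we may replace $\I$ by $g_k'^\dagger g_k'$. With $g_\pm=(g\pm g')/\sqrt2$ we have $g^\dagger g-g'^\dagger g'=g_+^\dagger g_-+g_-^\dagger g_+$, and $(g_+,g_-)$ has the same law as $(g,g')$.
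\end{IEEEproof}

\subsection{Extended Strategies and Tests}

An \emph{extended strategy} is one in which the jammer also prepares the message. That is, $U_1$ is a unit vector in $LJ_1^nH_1$, and $U_2,\dots,U_T$ are as before.

In the \emph{ideal process}, the channel input is $\phi^{\otimes n}$ and $L$ is left untouched. Put $K=R^nL$, and let $\xi_t\in KC_t^nE_t^nH_t$ be the state vector after round $t\ge1$.

This vector depends linearly on the strategy, in the following sense (cf.\ \cite{GW}). Run $U_1,\dots,U_t$ with one half of $\ket{\Psi}_{E_i^n\tilde E_i^n}$ in place of each $E_i^n$. This gives a vector
\[w\in Z_tH_t,\qquad Z_t=LJ_1^n\tilde E_1^n\cdots\tilde E_{t-1}^nJ_t^n.\]
Contracting each $\tilde E_i^n$ with the true $E_i^n$ yields $\xi_t=\Xi_tw$, where $\Xi_t$ is a fixed linear map acting on $Z_t$ only.

Let $\cW_t$ be the set of all operators $\tr_{H_t}ww^\dagger$. It is convex, because the jammer can toss a coin and store it. It is compact, because by the Schmidt decomposition memories with $|H_i|\le|Z_i|$ suffice. Purifications differ by isometries, which can be absorbed into $U_t$. Therefore
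\begin{equation}\label{eq:norm}
\|\alpha\|_{\cW_t}=\max\|\alpha w\|,
\end{equation}
where the maximum is over the extended strategies in which the auxiliary system $Y$ is a factor of $H_t$. In particular $\|\Xi_t\|_{\cW_t}=1$.

We now define the tests. Choose $\delta>0$ and $\beta\in(0,1)$ with
\[\varrho+4\delta\le I(\phi),\qquad\beta(\log|R|+I(\phi))\le\delta.\]
Put $h=2\delta-I(\phi)$ and $s=\lceil\beta n\rceil$. By (\ref{eq:dp}), $S(R|C_t)\le h-\delta$ on a neighbourhood of $\cZ_t$. For $0\le t<T$, let $\Pi_t$ be the projector of Lemma~\ref{lem:proj} on $(RC_t)^n$.

After round $T$ the receiver appends a register $B_0$. Its basis is indexed by the subsets $\cS\subset\{1,\dots,n\}$ of size $s$, and it is prepared in the uniform superposition. We write $\hat B=B^nB_0$ and include $B_0$ in $\xi_T$ and $\Xi_T$. Let
\[\Pi_T=\sum_\cS\ket{\cS}\bra{\cS}\otimes\pi_{\cS^c},\]
where $\pi_{\cS^c}$ is the projector $\pi_{n-s}$ for $RB$ on the letters outside $\cS$.

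Suppose that $\phi$ is not symmetrizable, and let $\leftrightarrow$ denote the exchange of primed and unprimed systems. The compact convex set $\{\omega-\omega^\leftrightarrow:\omega\in\Omega(\phi)\}$ does not contain $0$. Let $\Gamma$ be its element of least Hilbert--Schmidt norm. Then $\Gamma^\leftrightarrow=-\Gamma$, and $\tr\Gamma\omega\ge\frac12\tr\Gamma^2>0$ on $\Omega(\phi)$. In this case we define
\[\Delta=\sum_\cS\ket{\cS}\bra{\cS}\otimes\Big\{\sum_{i\in\cS}\Gamma^{(i)}>0\Big\},\]
where the braces denote a spectral projector. It acts on $KK'\hat B$, with $K'=R'^nL'$ a copy of $K$, and it satisfies $\Delta^\leftrightarrow\le\I-\Delta$.

There is an exponentially small $\epsilon$ such that
\begin{align}
\|\tr_K\Pi_t\|&\le\epsilon^2&&(0\le t\le T),\label{eq:F1}\\
\|(\I-\Pi_0)\phi^{\otimes n}\|\le\epsilon,\qquad\|(\I-\Pi_t)\Xi_t\|_{\cW_t}&\le\epsilon&&(1\le t\le T),\label{eq:F2}\\
\|(\I-\Delta)(\Xi_T\otimes\I_{K'})\|_{\cW_T}&\le\epsilon&&\text{(if $\phi$ is not symmetrizable).}\label{eq:F3}
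\end{align}
Indeed, the left side of (\ref{eq:F1}) is at most $\poly(n)|L|2^{nh}$ for $t<T$, and at most $\poly(n)|L||R|^s2^{(n-s)h}$ for $t=T$. Both are at most $\poly(n)2^{-n\delta}$. Inequalities (\ref{eq:F2}) and (\ref{eq:F3}) follow from (\ref{eq:norm}) and Lemma~\ref{lem:robust}, with $L$ counted as part of the memory. For $t=T$ the operator $F_n$ is the complementary test averaged over $\cS$, which is permutation invariant. The hypothesis of Lemma~\ref{lem:robust} holds by Lemma~\ref{lem:proj} in the case of (\ref{eq:F2}), and by Hoeffding's inequality in the case of (\ref{eq:F3}).

\subsection{Construction of the Encoder}

Let $N\le2^n$, and draw independent Gaussian functionals $g_1,\dots,g_N$ on $K$. Define $G_k:L\to A^n$ by
\[G_k\ket{l}=g_k\big(\Pi_0\phi^{\otimes n}\otimes\ket{l}\big).\]
The encoder for key $k$ is the isometry $\hat G_k$ in the polar decomposition of $G_k$.

We check that $\hat G_k$ is close to $G_k$, and drop the index $k$. We have $G^\dagger G=\mathsf g^\dagger\sigma\mathsf g$, where $\mathsf g$ is the $|R|^n\times|L|$ matrix of coefficients of $g$, and $\sigma$ is the transposed $R^n$-marginal of $\Pi_0\phi^{\otimes n}$. For a unit vector $x\in R^n$,
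\[\|\bra{x}\Pi_0\phi^{\otimes n}\|^2\le\|\bra{x}\Pi_0\ket{x}\|\le\|\tr_{R^n}\Pi_0\|.\]
So $|L|\|\sigma\|\le\epsilon^2$ and $1-\epsilon^2\le\tr\sigma\le1$. In particular $|L|\le\operatorname{rank}\sigma\le|A|^n$ for large $n$, so that $\hat G$ exists.

Let $\mathsf g'$ be an independent copy of $\mathsf g$. Two applications of Lemma~\ref{lem:khin} with the operator norm give
\[\E\|\mathsf g'^\dagger\sigma\mathsf g\|^2\le2\lambda|L|\,\E\|\sigma\mathsf g\|^2\le2\lambda^2|L|\big(|L|\|\sigma\|^2+\tr\sigma^2\big)\le4\lambda^2\epsilon^2.\]
The matrix $\mathsf g^\dagger\sigma\mathsf g$ is linear in $g^\dagger g$ and has mean $(\tr\sigma)\I$. Lemma~\ref{lem:dec} therefore yields
\begin{equation}\label{eq:iso}
\E\|\hat G-G\|\le\E\|G^\dagger G-\I\|\le\epsilon^2+4\lambda\epsilon.
\end{equation}

\subsection{Error Analysis}

From now on we omit the index $T$ from $\xi_T,\Xi_T,\Pi_T$ and $\cW_T$. In the \emph{real process}, $L$ is encoded with $\hat G_k$ and sent. Let $a_k\in\hat BE_T^nH_T$ be its final state vector. We shall bound
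\begin{equation}\label{eq:leak}
\Theta=\sup\frac1N\sum_k\big\|\tr_{\hat B}a_ka_k^\dagger-\tr_{K\hat B}\xi\xi^\dagger\big\|_1,
\end{equation}
where the supremum is over all extended strategies. The supremum is taken after the $g_k$ have been drawn.

\subsubsection{Moving the Gaussian functional to the output}

For $1\le t\le T$, let $a_k^{(t)}$ be obtained from $g_k\Pi_t\xi_t$ by applying the remaining rounds. Thus $a_k^{(T)}=g_k\Pi\xi$. Let $a_k^{(0)}$ be the real output with $G_k$ in place of $\hat G_k$, so that $\|a_k-a_k^{(0)}\|\le\|\hat G_k-G_k\|$.

Define $\Xi_t'$ like $\Xi_t$, but with $\Pi_{t-1}$ applied to $R^nC_{t-1}^n$ just before $V_t^{\otimes n}$. The functional $g_k$ commutes with the channel and with $U_2,\dots,U_T$, and all later rounds are isometries. Hence, for every extended strategy,
\[\|a_k^{(t-1)}-a_k^{(t)}\|\le\|g_k(\Xi_t'-\Pi_t\Xi_t)\|_{\cW_t}.\]

Apply Lemma~\ref{lem:khin} with the substitutions (\ref{eq:subst}). The column map is $(\Xi_t'-\Xi_t)+(\I-\Pi_t)\Xi_t$, whose seminorm is at most $2\epsilon$ by (\ref{eq:F2}). In the row map, $\bra{\Psi}_{K\tilde K}$ commutes with $V_t^{\otimes n}$. So each of its two terms contains $\bra{\Psi}\Pi_{t-1}$ or $\bra{\Psi}\Pi_t$ applied to a unit vector. By (\ref{eq:psi}) and (\ref{eq:F1}), its seminorm is also at most $2\epsilon$. Summing over $t$ and using (\ref{eq:iso}),
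\begin{equation}\label{eq:move}
\E\sup\|a_k-g_k\Pi\xi\|\le\epsilon^2+4\lambda\epsilon+T\sqrt{8\lambda}\,\epsilon=O(n\epsilon).
\end{equation}

\subsubsection{Reduction to two independent codes}

Replacing $a_k$ by $g_k\Pi\xi$ lowers the $k$th term of (\ref{eq:leak}) by at most $3\|a_k-g_k\Pi\xi\|$. If this distance is at most $1$, this follows from $\|aa^\dagger-bb^\dagger\|_1\le\|a-b\|(\|a\|+\|b\|)$. Otherwise it holds because the term is at most $2$. Replacing $\xi$ by $\Pi\xi$ in $\tr_{K\hat B}\xi\xi^\dagger$ costs at most $\epsilon^2$.

Consider the seminorm
\[p\big((X_k)_k\big)=\sup\frac1N\sum_k\big\|\tr_{K\hat B}(X_k\Pi\xi\xi^\dagger\Pi)\big\|_1.\]
After the two replacements, (\ref{eq:leak}) becomes $p((g_k^\dagger g_k-\I)_k)$. By (\ref{eq:move}) and Lemma~\ref{lem:dec},
\begin{equation}\label{eq:red}
\E\,\Theta\le O(n\epsilon)+2\,\E\,p\big((g_k'^\dagger g_k)_k\big).
\end{equation}

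The $k$th term of $p((g_k'^\dagger g_k)_k)$ is the maximum of $|\bra{\xi}\Upsilon\Pi g_k'^\dagger g_k\Pi\ket{\xi}|$ over unitaries $\Upsilon$ on $E_T^nH_T$. In the left half of this expression we rename $K$ as $K'$, writing $\xi'$ and $\Pi'$. Then $g_k$ acts on $K$ and $g_k'$ on $K'$. Operators on different systems commute, so the term equals
\begin{equation}\label{eq:cross}
\max_\Upsilon\big|\bra{\xi'}\Upsilon\,g_k\Pi'\Pi g_k'^\dagger\ket{\xi}\big|.
\end{equation}
Note that $\Pi$ and $\Pi'$ both act on $\hat B$ and need not commute.

\subsubsection{The main estimate}

Let $M$ be one of the projectors $\I$, $\I-\Delta$ and $\Delta^\leftrightarrow$. Given $\cS$, it acts only on the letters in $\cS$, so it commutes with $\Pi$ and $\Pi'$. Put
\[\alpha_M=\frac1{\sqrt N}\sum_k\ket{k}\otimes g_k\Pi'\Pi Mg_k'^\dagger\,\Xi.\]
We claim that
\begin{equation}\label{eq:main}
\E\|\alpha_M\|_\cW^2\le\lambda^2\Big(3\epsilon^2+\frac1N\|M(\Xi\otimes\I_{K'})\|_\cW^2\Big).
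\end{equation}

Apply Lemma~\ref{lem:khin} first to the coefficients of $g_1,\dots,g_N$, and then to those of $g_1',\dots,g_N'$. This gives $\lambda^2$ times the sum of the squared seminorms of four maps. Each map is a tensor product of two factors. The first factor is
\[N^{-1/2}\sum_k\ket{k}\otimes(\ket{k}\text{ or }\bra{k})\otimes(\ket{k}\text{ or }\bra{k}).\]
Its norm is $1$ in the column--column case and $N^{-1/2}$ in the other three. The second factor is found from (\ref{eq:subst}).

\emph{Column for $g$, column for $g'$.} The factor is
\[\Pi'\Pi M\ket{\Psi}_{K'\tilde K'}\Xi=M\big(\Pi'\ket{\Psi}_{K'\tilde K'}\big)\Pi\,\Xi.\]
Its seminorm is at most $\epsilon$ by (\ref{eq:psi}) and (\ref{eq:F1}).

\emph{Row for $g$, row for $g'$.} The factor is
\[\Pi'\big(\bra{\Psi}_{K\tilde K}\Pi\big)M(\Xi\otimes\I_{\tilde KK'}).\]
Its seminorm is at most $\epsilon$ for the same reason.

\emph{Row for $g$, column for $g'$.} The factor is $\Xi\otimes\I_{\tilde K}$ followed by
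\[\bra{\Psi}_{K\tilde K}\Pi'\Pi M\ket{\Psi}_{K'\tilde K'}.\]
This operator is block diagonal in $\cS$, and each block is a tensor product of three parts. The part on the copies of $L$ has norm $|L|$. The part on the letters in $\cS$ has norm at most $|R|^s$. The part on the other letters is $(\pi'_{\cS^c}\ket{\Psi})(\bra{\Psi}\pi_{\cS^c})$, and by (\ref{eq:psi}) its norm is at most $\|\tr_{R^{n-s}}\pi_{n-s}\|$. The product of the three bounds is $\|\tr_K\Pi\|\le\epsilon^2\le\epsilon$.

\emph{Column for $g$, row for $g'$.} The factor is $\Pi'\Pi M(\Xi\otimes\I_{K'})$. Its seminorm is at most $\|M(\Xi\otimes\I_{K'})\|_\cW$. This is the term in which the jammer supplies a false reference system.

This proves (\ref{eq:main}).

\subsubsection{Codes with a key}

By (\ref{eq:cross}) and the Cauchy--Schwarz inequality, $p((g_k'^\dagger g_k)_k)\le\|\alpha_\I\|_\cW$. So (\ref{eq:red}) and (\ref{eq:main}) give
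\begin{equation}\label{eq:key}
\E\,\Theta=O\big(n\epsilon+n/\sqrt N\big).
\end{equation}

\subsubsection{Deterministic codes}

Let $N=1$ and let $\phi$ be non-symmetrizable. In (\ref{eq:cross}), write $\Pi'\Pi=\Pi'\Pi(\I-\Delta)+\Pi'\Pi\Delta$. The first part contributes at most $\|\alpha_{\I-\Delta}\|_\cW$.

In the second part we let the operator act to the left. It contributes at most $\|g'\Pi\Pi'\Delta g^\dagger\xi'\|$. After exchanging the names of primed and unprimed objects, this is bounded by a random variable with the law of $\|\alpha_{\Delta^\leftrightarrow}\|_\cW$.

Both $\I-\Delta$ and $\Delta^\leftrightarrow$ are at most $\I-\Delta$. By (\ref{eq:F3}), the right side of (\ref{eq:main}) is at most $4\lambda^2\epsilon^2$ in both cases. Hence
\begin{equation}\label{eq:det}
\E\,\Theta=O(n\epsilon).
\end{equation}

\subsection{The Decoder and the Key Size}

Fix $g_1,\dots,g_N$ with $\Theta\le\E\,\Theta$. We show that there are decoders with $e^{**}\le\Theta$.

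Take finitely many pairs $(U^{(i)},\psi_i)$ with probabilities $p_i$. Consider the extended strategy that prepares $\sum_i\sqrt{p_i}\ket{i}\ket{\psi_i}$, keeps $i$ and $\bar L$ in memory, and plays $U^{(i)}$. Its ideal output $\xi$ lies in the range of the projector $\sum_i\ket{i}\bra{i}\otimes\ket{\psi_i}\bra{\psi_i}$.

Let $\Theta_k$ be the $k$th term of (\ref{eq:leak}) for this strategy. By Uhlmann's theorem and the Fuchs--van de Graaf inequality, some isometry from $\hat B$ to $K\hat B$ maps $a_k$ to a vector whose overlap with $\xi$ is at least $1-\Theta_k/2$. Let $\mathcal D_k$ append $B_0$, apply this isometry and keep only $L$. Then
\[\sum_ip_if(U^{(i)},\psi_i)\ge\frac1N\sum_k(1-\Theta_k/2)^2\ge1-\Theta.\]

The left side is affine in $(\mathcal D_k)_k$ and in the finitely supported distribution $(p_i)$. The decoders form a compact convex set. By the minimax theorem \cite{Sion}, one family of decoders satisfies $f(U,\psi)\ge1-\Theta$ for all $U$ and $\psi$.

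Part (i) now follows from (\ref{eq:det}). For part (ii), let $b_0\ge1$ be the constant implicit in (\ref{eq:key}), and take $N=\lceil(2b_0n/\eta)^2\rceil$. This completes the proof of Theorem~\ref{thm:direct}.

\section{Proof of Theorem \ref{thm:converse}}\label{sec:converse}

Given a code, let $R=\bar L$ and $\phi=\frac1N\sum_k(\mathcal E_k\otimes\id_R)(\Phi)$. Strategies of length $n$ for $\cV$ are strategies of length one for $\cV^n$.

(i) Choose a strategy that attains $I(\phi)$. After decoding, the state of $RL$ has fidelity at least $1-e^*$ with $\Phi$. The quantum Fano inequality gives $S(RL)\le1+2e^*\log|L|$. Since $S(L)\ge S(R)-S(RL)$ and $S(R)=\log|L|$,
\[I(R\rangle L)\ge(1-4e^*)\log|L|-2.\]
The decoder acts on $B^n$ and the classical key, and the key raises the coherent information by at most $\log N$. So
\[I(R\rangle L)\le I(\phi)+\log N\le nI_\infty(\cV)+\log N.\]

(ii) Let $N=1$, and choose a strategy that symmetrizes $\phi$. After decoding, the state of $RR'L$ is symmetric in $R$ and $R'$. So both $RL$ and $R'L$ have fidelity at least $1-e^*$ with $\Phi$. The projectors $\Phi_{RL}$ and $\Phi_{R'L}$ satisfy $\|\Phi_{RL}\Phi_{R'L}\|=1/|L|$, and hence $\|\Phi_{RL}+\Phi_{R'L}\|\le1+1/|L|$. Thus $2(1-e^*)\le1+1/|L|$.

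\section{Proof of Theorem \ref{thm:cap} and the Corollaries}\label{sec:cap}

The upper bounds in Theorem~\ref{thm:cap} follow from Theorem~\ref{thm:converse}. For the lower bounds we use one observation about unconstrained channels. If the input is a product state across two groups of letters, the marginal output on one group is produced by a strategy for that group alone. Indeed, the jammer can simulate the other group in his memory. In particular, adding unused letters to a code does no harm.

Theorem~\ref{thm:direct}(ii), applied to $\cV^\ell$, now gives $Q^{**}_{\rm key}\ge I_\infty(\cV)$.

Suppose that $\cV$ is not symmetrizable, and let $\phi_0$ be a non-symmetrizable state on $R_0A^{\ell_0}$. Take any state $\phi_1$ on $R_1A^{\ell}$ and put $\phi=\phi_0\otimes\phi_1^{\otimes m}$. A strategy symmetrizing $\phi$ would, by the observation, yield one symmetrizing $\phi_0$. So $\phi$ is not symmetrizable. By strong subadditivity, the conditional entropy of the whole block is at most the sum over the $m+1$ groups. The observation then gives
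\[I(\phi)\ge mI(\phi_1)-\log|R_0|.\]
By Theorem~\ref{thm:direct}(i), $Q^{**}_{\det}\ge(mI(\phi_1)-\log|R_0|)/(m\ell+\ell_0)$. Letting $m\to\infty$ and optimizing over $\ell$ and $\phi_1$ proves Theorem~\ref{thm:cap}.

\begin{IEEEproof}[Proof of Corollary \ref{cor:hash}]
Suppose that $\omega\in\Omega(\Phi)$ is symmetric. Weak monotonicity, $S(RB)+S(R'B)\ge S(R)+S(R')$, gives $S(RB)\ge\log|A|\ge S(B)$. So $I(\Phi)>0$ implies that $\Phi$ is not symmetrizable, and Theorem~\ref{thm:direct}(i) applies.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary \ref{cor:deg}]
The single-letter channels $\mathcal N_U$ form a compact convex set. Let $I_c(\rho,\mathcal N_U)$ be the coherent information for a purification of $\rho$. It is convex in the channel, and for degradable channels it is concave in $\rho$ \cite{YHD}. By the minimax theorem,
\[I_\infty(\cV)\ge\max_\rho\min_UI_c(\rho,\mathcal N_U)=\min_U\max_\rho I_c(\rho,\mathcal N_U).\]
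For a degradable channel, $\max_\rho I_c$ is additive and equals the quantum capacity \cite{DS}. The jammer may play the minimizing $U$ independently on each letter, which gives the reverse inequality.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary \ref{cor:msg}]
Take a message code of length $n$ with $\log N\le\eta n$. The sender draws the key $k$ herself and sends $\ket{k}$ on $O(\eta n)$ further letters. For this she uses a deterministic code from Section~\ref{sec:direct} for a suitable block channel, which exists by the proof of Theorem~\ref{thm:cap}.

Fix the message. Given $k$, the attack on the further letters is a strategy, so the receiver finds $k$ with probability tending to one. Now regard the $n$ message letters and a copy of $k$ as simulated in the jammer's memory. This is an extended strategy for the further letters. By (\ref{eq:leak}) and (\ref{eq:det}), the joint state of $k$ and the $n$ outputs is exponentially close to the one in the ideal process.

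In the ideal process the input to the further letters does not depend on $k$. So the message letters are attacked by a strategy that is independent of $k$, and decoding with the true key fails with probability at most the error of the message code. A union bound and $\eta\to0$ finish the proof.
\end{IEEEproof}

\appendices
\section{Proof of Lemma \ref{lem:khin}}

We use the following result \cite[Theorem 4.1.1]{Tropp}. Let $X_i$ be $d_1\times d_2$ matrices with $\|\sum_iX_i^\dagger X_i\|\le1$ and $\|\sum_iX_iX_i^\dagger\|\le1$, and let $\gamma_i$ be independent standard real Gaussian variables. Then
\[\Pr\Big\{\Big\|\sum_i\gamma_iX_i\Big\|\ge x\Big\}\le(d_1+d_2)e^{-x^2/2}.\]
Complex Gaussian variables are covered by using the matrices $X_i/\sqrt2$ and $\sqrt{-1}\,X_i/\sqrt2$. Integrating the tail gives
\begin{equation}\label{eq:tropp}
\E\Big\|\sum_ig(i)X_i\Big\|^2\le2+2\ln(d_1+d_2).
\end{equation}

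We may assume that $Y$ is trivial, by replacing $Z$ with $ZY$ and $\cW$ with the set of its extensions. Let $\alpha$ be a map on $ZY'$ and let $W\in\cW$. Semidefinite duality gives
\[\max\{\tr\alpha\tilde W\alpha^\dagger:\tilde W\ge0,\ \tr_{Y'}\tilde W=W\}=\inf\{\tr DW:\ D>0,\ D\otimes\I_{Y'}\ge\alpha^\dagger\alpha\},\]
since the right-hand problem is strictly feasible. As $\cW$ is compact and convex, the minimax theorem yields
\[\|\alpha\|_\cW^2=\inf\Big\{\max_{W\in\cW}\tr DW:\ D>0,\ D\otimes\I_{Y'}\ge\alpha^\dagger\alpha\Big\}.\]

Choose feasible operators $D_{\rm col}$ for $\alpha_{\rm col}$ and $D_{\rm row}$ for $\alpha_{\rm row}$. Put $D=D_{\rm col}+D_{\rm row}$ and $X_i=\alpha_iD^{-1/2}$. From $\sum_i\alpha_i^\dagger\alpha_i\le D$ we get $\|\sum_iX_i^\dagger X_i\|\le1$. From $\alpha_{\rm row}^\dagger\alpha_{\rm row}\le D\otimes\I$ we get
\[\Big\|\sum_iX_iX_i^\dagger\Big\|=\|\alpha_{\rm row}(D^{-1/2}\otimes\I)\|^2\le1.\]
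Moreover,
\[\Big\|\sum_ig(i)\alpha_i\Big\|_\cW^2\le\Big\|\sum_ig(i)X_i\Big\|^2\max_{W\in\cW}\tr DW.\]
Take expectations, apply (\ref{eq:tropp}), and take the infimum over $D_{\rm col}$ and $D_{\rm row}$. This proves the lemma.

\end{document}
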